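\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FDR}{\mathrm{FDR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\title{A fixed-point proof of false discovery rate control with e-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Ramdas showed that the e-BH procedure controls the false discovery
rate (FDR), and that it still does so after the e-values are boosted, with more
boosting allowed under positive regression dependence (PRDS). The PRDS case is
the difficult part of their theorem. The existing proofs known to us either
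invoke a result about p-values or carry out a telescoping calculation. We give a
short, self-contained proof of the whole theorem that does neither. Once the
conditional laws of the number of rejections are generated from one uniform
random variable, the PRDS case comes down to the fact that a decreasing function
has at most one fixed point.
\end{abstract}

\section{Introduction}

We consider $K$ hypotheses $H_1,\dots,H_K$, indexed by $\cK=\{1,\dots,K\}$. Those
that hold under the law $\p$ of the data are called null. Their indices form a
set $\cN$ of size $K_0$. The evidence is a random vector
$\mathbf E=(E_1,\dots,E_K)$ in $[0,\infty]^K$, whose entries are called
\emph{e-values} when $\E[E_k]\le1$ for every $k\in\cN$. For a procedure making
$R$ rejections, the false discovery rate of \citet{BH95} is
\begin{equation}\label{eq:fdr}
\FDR=\E\left[\frac{\text{number of rejected nulls}}{R\vee1}\right]
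=\sum_{k\in\cN}\sum_{r=1}^K\frac1r\,\p(H_k\text{ is rejected},\ R=r).
\end{equation}
The words ``increasing'' and ``decreasing'' are meant weakly, and vectors are
ordered coordinatewise.

The main result of \citet[Theorem~2]{WR22} is that their e-BH procedure at level
$\alpha$ has $\FDR\le\alpha K_0/K$. It covers three kinds of input: raw e-values,
e-values boosted for arbitrary dependence, and e-values boosted further under
positive regression dependence on a subset (PRDS). The first two need only a
pointwise inequality. The third contains the PRDS theorem of \citet{BY01} for
the Benjamini--Hochberg (BH) procedure, and is where the work lies.

\subsection*{Summary of the contribution}

We prove all three cases from the definitions, for arbitrary increasing boosting
functions. The new step is the following reading of the PRDS assumption.
\begin{quote}
Sample the number of rejections given that a null e-value passes the $r$-th
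threshold, using the same uniform variable for every $r$. The outcome decreases
in $r$, so it equals $r$ at most once.
\end{quote}
The PRDS case then ends just as the other two do, by adding the probabilities of
disjoint events. Section~\ref{sec:recap} recalls the procedure and the earlier
proofs, and Section~\ref{sec:main} gives the new one.

\section{Recap: the e-BH procedure}\label{sec:recap}

\subsection{The procedure and its boosting rules}

Fix $\alpha\in(0,1)$ and increasing functions $\phi_k:[0,\infty]\to[0,\infty]$.
Put $E_k'=\phi_k(E_k)$, and sort these values as
$E'_{[1]}\ge\dots\ge E'_{[K]}$. The \emph{e-BH procedure} rejects the hypotheses
belonging to the first $R$ of them, where
\[
R=\max\{r\in\cK:\alpha E'_{[r]}\ge K/r\},\qquad \max\varnothing=0.
\]
Thus $R$ is an increasing function of $\mathbf E$, and every rejected $H_k$ has
$\alpha E'_k\ge K/R$. The \emph{base} procedure takes $\phi_k(e)=e$, and standard
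boosting takes $\phi_k(e)=b_ke$ with $b_k\ge1$.

Let $T(x)$ denote $x$ rounded down to the set $\{0\}\cup\{K/r:r\in\cK\}$, and put
\[
y_k=\E[T(\alpha E'_k)],\qquad
z_k=\max_{r\in\cK}\frac Kr\,\p\left(\alpha E'_k\ge\frac Kr\right).
\]
The boosting rules of \citet[Section~4.2]{WR22} require $y_k\le\alpha$ for each
null $k$, or only $z_k\le\alpha$ if $\mathbf E$ is PRDS. For a composite null
they are imposed under every law in $H_k$, and so hold under $\p$.

As in that paper, $\mathbf E$ is \emph{PRDS} if
$x\mapsto\p(\mathbf E\in D\mid E_k\ge x)$ is decreasing on $[0,\infty)$, where
defined, for every $k\in\cN$ and every Borel set $D\subseteq[0,\infty]^K$ that is
decreasing (closed downwards). We use this in the following form.

\begin{fact}\label{fact}
If $\mathbf E$ is PRDS, then for such $k$ and $D$ the function
$x\mapsto\p(\mathbf E\in D\mid E'_k\ge x)$ is decreasing where defined.
\end{fact}

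For standard boosting this is the definition with $x$ rescaled. A general
$\phi_k$ requires a routine check of endpoints, given in Appendix~\ref{app}.

\subsection{Earlier proofs}\label{sec:earlier}

For raw e-values, \citet[Proposition~2]{WR22} give a one-line proof based on the
self-consistency condition of \citet{BR08}. Inserting $T$ extends it to boosting
under arbitrary dependence. We keep that argument and claim no improvement on it.

Under PRDS, \citet{WR22} express the procedure through a random threshold, round
a null e-value to the range of that threshold, convert the result to a p-value,
and apply the superuniformity lemma of \citet[Lemma~1]{RBWJ19}. One could instead
apply the theorem of \citet{BY01} to suitably rounded reciprocals. Either way,
the difficulty is passed to the cited result.

The shortest self-contained route we know adapts the proof for BH in
\citet[Theorem~2]{W22}, which is taken from \citet{FDR09} and descends from
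\citet{BY01}. With $A_r=\{\alpha E_k'\ge K/r\}$, it introduces the sequence
$\beta_r=\p(R\ge r\mid A_r)$ and a boundary value $\beta_{K+1}=0$. It then splits
$\p(R=r\mid A_r)$ into a difference of two tail probabilities, changes the
conditioning event in one of them to obtain the bound $\beta_r-\beta_{r+1}$, and
telescopes. This calculation remains in current use; see
\citet[Appendix~B.2]{DF26} and \citet[Appendix~S1.6]{Wei26}. It is the step that
we remove.

\section{The FDR guarantee}\label{sec:main}

The statement below consists of Theorem~2 of \citet{WR22} together with the finer
bounds in their Theorems~3 and~4.

\begin{theorem}\label{th}
For any random vector $\mathbf E$ in $[0,\infty]^K$, the e-BH procedure satisfies
$\FDR\le\frac1K\sum_{k\in\cN}y_k$. If $\mathbf E$ is PRDS, then
$\FDR\le\frac1K\sum_{k\in\cN}z_k$. In particular, $\FDR\le\alpha K_0/K$ under
either boosting rule, and also for the base procedure on arbitrarily dependent
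e-values.
\end{theorem}

\begin{proof}
Fix $k\in\cN$ and let $A_r=\{\alpha E_k'\ge K/r\}$. If $H_k$ is rejected and
$R=r$, then $A_r$ occurs. By \eqref{eq:fdr}, it suffices to show that
\[
S:=\sum_{r=1}^K\frac Kr\,\p(A_r,\ R=r)
\]
is at most $y_k$, and at most $z_k$ under PRDS.

\emph{Arbitrary dependence.} On $A_r$ we have $K/r\le T(\alpha E'_k)$. The events
$\{R=r\}$ are disjoint, so $S\le\E[T(\alpha E'_k)]=y_k$. For raw e-values,
$y_k\le\alpha\E[E_k]\le\alpha$.

\emph{PRDS.} Discard the indices $r$ with $\p(A_r)=0$, which add nothing to $S$.
Take one uniform variable $U$ on $(0,1)$, and let
\[
Q_r=\min\{j\in\{0,\dots,K\}:\p(R\le j\mid A_r)\ge U\}.
\]
This quantile has the law of $R$ given $A_r$. Since $R$ is increasing in
$\mathbf E$, the event $\{R\le j\}$ is given by a decreasing set. By PRDS
(Fact~\ref{fact}), $\p(R\le j\mid A_r)$ increases in $r$, so $Q_r$ decreases in
$r$. A decreasing function has at most one fixed point. Hence the events
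$\{Q_r=r\}$ are disjoint, and
\[
S=\sum_r\frac Kr\,\p(A_r)\,\p(Q_r=r)\le z_k\sum_r\p(Q_r=r)\le z_k.\qedhere
\]
\end{proof}

\subsection{Some remarks on the proof}

The proof is complete as it stands. The following comments concern its origins
and consequences.

\begin{enumerate}
\item \textbf{Borrowed ideas.} Splitting the FDR according to the value of $R$,
and reducing to $\sum_r\p(R=r\mid A_r)\le1$, go back to \citet{BY01}. Generating
stochastically ordered laws from one uniform variable is the textbook quantile
coupling \citep[Theorem~1.A.1]{SS07}. The nearest relative of our fixed-point
step is Lemma~3.2(i) of \citet{BR08}, which treats \emph{independent} p-values by
freezing all but one of them, so that $R$ is a decreasing function of the
remaining one. There PRDS needs a separate argument. We have not seen the
coupling and fixed-point argument used under PRDS before.

\item \textbf{Comparison with telescoping.} Both arguments start from the same
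stochastic ordering, and both are short. The earlier one bounds
$\sum_r\p(R=r\mid A_r)$ by arranging for its terms to cancel. Here there is
nothing to estimate, because the sum is itself a probability:
\[
\sum_r\p(R=r\mid A_r)=\p(r\mapsto Q_r\text{ has a fixed point}).
\]
This also identifies the slack in the bound, namely the probability that the
path $r\mapsto Q_r$ misses the diagonal.

\item \textbf{The BH procedure.} No result about p-values was used, so the
classical ones follow without circularity, as in \citet[Section~6.5]{WR22}.
Suppose $\p(P_k\le t)\le t$ for all $k\in\cN$ and $t\in[0,1]$, and take
$E_k'=E_k=1/P_k$. Then e-BH is BH. For null $k$ we have $z_k\le\alpha$, and
comparison with a uniform $P_k$ gives $y_k\le\sum_{r}(K/r)(\alpha/K)$.
Theorem~\ref{th} therefore yields both bounds of \citet{BY01}: $\alpha K_0/K$
under PRDS, and $(\alpha K_0/K)\sum_{r=1}^K1/r$ in general.

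\item \textbf{Weights and mixed rules.} The proof handles one null at a time.
Each hypothesis may thus have its own boosting rule, and the PRDS condition is
needed only at those $k$ for which $z_k$ is used. If the $k$-th rule has bound
$w_k\alpha$ in place of $\alpha$, with nonnegative weights summing to $K$, then
$\FDR\le\frac\alpha K\sum_{k\in\cN}w_k\le\alpha$.
\end{enumerate}

\section{Conclusion}

The full FDR guarantee of e-BH rests on two instances of disjointness:
\begin{enumerate}
\item under arbitrary dependence, $R=r$ for at most one $r$;
\item under PRDS, $Q_r=r$ for at most one $r$.
\end{enumerate}
The second takes the place of the conversion to p-values, the superuniformity
lemma and the telescoping sum.

\appendix

\section{Endpoints for general boosting functions}\label{app}

Fact~\ref{fact} is a form of the invariance of PRDS under increasing transforms,
which \citet{WR22} also use. We include the verification.

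\begin{proof}[Proof of Fact~\ref{fact}]
Let $x\ge x'$ with $\p(E_k'\ge x)>0$, and put $I=\{e:\phi_k(e)\ge x\}$ and
$J=\{e:\phi_k(e)\ge x'\}$. We may assume $I\subsetneq J$. Each of these sets is
$[a,\infty]$, $(a,\infty]$ or $\{\infty\}$, with $a$ finite. It is therefore the
pointwise limit of $[a_n,\infty]$, with $a_n=a$, $a+1/n$ or $n$ respectively. Let
$(a_n)$ and $(a_n')$ be these sequences for $I$ and $J$. A point of
$J\setminus I$ eventually lies in $[a_n',a_n)$, so $a_n'<a_n$ for large $n$. Now
let $n\to\infty$ in
$\p(\mathbf E\in D\mid E_k\ge a_n)\le\p(\mathbf E\in D\mid E_k\ge a_n')$.
\end{proof}

\end{document}
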